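\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\lcm}{lcm}

\title[Permutations of order dividing $m$]{Permutations of order dividing $m$: complete expansions and the exact range of the $1/n$ law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P(n,m)$ be the proportion of $g\in S_n$ with $g^m=1$. For $n\le m=O(n)$, Niemeyer and Praeger gave two-term estimates with error $O(n^{-5/2+o(1)})$. We give expansions to every order, with errors that are uniform in $m/n$. When $n\mid m$, the error bound is optimal up to a power of $\log(2m/n)$. We also find the range of $m$ in which $P(n,m)\le(1+o(1))/n$. This bound holds for $m\le n^2/(e^{\omega\sqrt{\log\log n}}\log n)$ if $\omega\to\infty$, and fails if $\omega$ is any constant. More generally, $\max_{m\le n^A}nP(n,m)$ follows the staircase $\lfloor A\rfloor$, and we determine its extremal profile at every step.
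\end{abstract}

\maketitle

\section{Introduction}

Call $g\in S_n$ a \emph{solution} if $g^m=1$, that is, if all its cycle lengths divide $m$. Let $P(n,m)$ be the proportion of solutions in $S_n$. Put $P(0,m)=1$, and $P(t,m)=0$ for $t<0$. We write $[\,\cdot\,]$ for the indicator of a statement.

\subsection{Previous results}
For fixed $m$, the asymptotics of $P(n,m)$ were found by Wilf \cite{Wi}. We are concerned with $m\ge n$. Warlimont \cite{Wa} proved that
\[
P(n,n)=\frac1n+\frac{2[2\mid n]}{n^2}+O(n^{-3+o(1)}).
\]
Beals, Leedham-Green, Niemeyer, Praeger and Seress \cite[Theorem 3.7]{BL} proved that $P(n,m)\le(1+o(1))/n$ for certain $m=O(n)$. The main theorem of Niemeyer and Praeger \cite[Theorem 1.1]{NP} states that, for fixed $r$,
\begin{equation}\label{eq:NP}
P(n,rn)=\frac1n+\frac{c(r)}{n^2}+O(n^{-5/2+o(1)}),\qquad
c(r)=\sum_{\substack{ij=r^2\\ r+i\,\mid\, rn,\ r+j\,\mid\, rn}}\Bigl(1+\frac{i+j}{2r}\Bigr),
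\end{equation}
and gives a similar formula for $m=t!(n-t)$ with $t$ fixed. For other $m$ with $rn<m<(r+1)n$, they prove the upper bound
\begin{equation}\label{eq:NP2}
P(n,m)\le\frac{\alpha(r+1)}m+\frac{4(r+3)^4}{r^2n^2}+O(n^{-5/2+o(1)}),
\end{equation}
where $\alpha\in\{0,1\}$ is explicit \cite[Theorem 1.2]{NP}. In \cite{NP2} they show that $P(n,m)\le 1/n+3.345\,m/n^2$ whenever $m\ge n-1$.

More recently, Beker \cite{B1,B2} proved that the largest probability of having order \emph{exactly} $m$ is asymptotic to $1/n$. He evaluated that probability with error $n^{-3+o(1)}$ when $m=n-k$ is divisible by $\lcm(1,\dots,k)$. His argument also gives $P(n,m)\le(1+o(1))/n$ for $m\le n^{4/3}$, and it adapts to $m\le n^{2-\varepsilon}$.

\subsection{Expansions to every order}
For a rational $\alpha>0$ define
\[
E_k(\alpha;m)=\frac1{k!}\sum_{\substack{a_1,\dots,a_k\,\mid\, m\\ 1/a_1+\dots+1/a_k=\alpha}}a_1\cdots a_k ,
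\]
the sum being over ordered tuples of positive divisors. For fixed $k$ and $\alpha$ the equation has finitely many solutions in positive integers, so $E_k(\alpha;m)$ is periodic in $m$.

\begin{theorem}\label{thm:exp}
For each integer $K\ge1$ there is $c_K>0$ with the following property. Let $m,N,u,v$ be positive integers with $N/m=u/v\le1$, put $h=v^2/u$, and let $t$ be an integer with
\begin{equation}\label{eq:adm}
|t|\le c_K\,m\,h^{-2^{K-1}}.
\end{equation}
Then
\[
0\le P(N+t,m)-P(t,m)\sum_{k=1}^K\frac{E_k(u/v;m)}{m^k}\ll_K\frac{h^{2^K}\log^3(2v)}{v\,m^{K+1}}.
\]
\end{theorem}

\begin{corollary}\label{cor:rn}
Uniformly for all positive integers $n$ and $r$,
\[
P(n,rn)=\sum_{k=1}^K\frac{E_k(1/r;rn)}{(rn)^k}+O_K\Bigl(\frac{r^{2^{K+1}-K-2}\log^3(2r)}{n^{K+1}}\Bigr).
\]
For every $r$ and $K$ there are infinitely many $n$ for which the remainder is at least $r^{2^{K+1}-K-2}/((K+1)!\,n^{K+1})$.
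\end{corollary}

For $K=2$ this replaces the error in \eqref{eq:NP} by $O(r^4\log^3(2r)/n^3)$, with an absolute constant. It also sharpens Warlimont's theorem. For example, $r=1$ and $K=3$ give
\[
P(n,n)=\frac1n+\frac{2[2\mid n]}{n^2}+\frac{\frac92[3\mid n]+16[4\mid n]+36[6\mid n]}{n^3}+O(n^{-4}).
\]
The family $m=t!(n-t)$ is the case $N=n-t$, $u/v=1/t!$ of Theorem~\ref{thm:exp}, with $P(t,m)=1$.\footnote{In \cite[Theorem 1.1(b)]{NP} the range $i,j\le(r+1)^2$ should read $i,j\le(r+1)^2+1$. For instance, if $t=2$ and $3\mid n-2$, the stated range omits $\frac12=\frac13+\frac16$.}

The next theorem covers every pair $n\le m$.

\begin{theorem}\label{thm:all}
Let $1\le n\le m$ and $b=\lceil m/n\rceil$.
\begin{enumerate}
\item[(a)] With an absolute implied constant,
\[
0\le P(n,m)-[b\mid m]\,\frac bm\,P\Bigl(n-\frac mb,m\Bigr)\ll\frac{b\log^3(2b)}{n^2}.
\]
\item[(b)] For each $K\ge1$ there is $C=C(K)$ such that either $P(n,m)\le(2b)^Cn^{-K-1}$, or $n=N+t$ where $t\ge0$ and the hypotheses of Theorem~\ref{thm:exp} hold with some $v\le(2b)^C$.
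\end{enumerate}
\end{theorem}

Part (a) turns \eqref{eq:NP2} into a two-sided estimate. It also lowers the order of the coefficient of $n^{-2}$ from $r^2$ to $r\log^3(2r)$. By part (b), either $P(n,m)$ is at most $(2b)^{O_K(1)}n^{-K-1}$, or Theorem~\ref{thm:exp} applies with an error of that size.

\subsection{Beyond the linear range}
Put
\[
M(n,x)=\max_{m\le x}P(n,m),\qquad L=\log n.
\]

\begin{theorem}\label{thm:stair}
For large $n$, uniformly for real $A$ with $1\le A\le L/(64\log L)$,
\[
\lfloor A\rfloor\le nM(n,n^A)\le\Bigl\lfloor A+\frac{10A^2\log L}{L}\Bigr\rfloor+O(L^{-2}).
\]
In particular, $M(n,x)\sim\dfrac{\log x}{n\log n}$ if $\log x/L\to\infty$ and $\log x=o(L^2/\log L)$.
\end{theorem}

For fixed $A$, the limit $nM(n,n^A)\to\lfloor A\rfloor$ could also be deduced from the lemmas in \cite{B2}. The point of Theorem~\ref{thm:stair} is its uniformity. Our next result describes the steps of the staircase.

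\begin{theorem}\label{thm:step}
Fix an integer $s\ge2$ and a real $\lambda\ge0$, and put $x_n=n^sL^{-\binom s2}e^{-\lambda\sqrt{\log L}}$. Then
\[
\limsup_{n\to\infty}nM(n,x_n)=F_s(\lambda):=1+\max\Bigl\{\sum_{i=1}^{s-1}e^{-\mu_i^2/2}:\ \mu_i\ge0,\ \sum_{i=1}^{s-1}i\mu_i=\lambda\Bigr\}.
\]
The same holds if $m$ is restricted to multiples of $n$.
\end{theorem}

Since $F_2(\lambda)=1+e^{-\lambda^2/2}$, the case $s=2$ gives the exact range of validity of the leading term in \eqref{eq:NP}.

\begin{corollary}\label{cor:range}
If $\omega=\omega(n)\to\infty$, then $P(n,m)\le(1+o(1))/n$ uniformly for
\[
m\le\frac{n^2}{\log n}\exp\bigl(-\omega\sqrt{\log\log n}\bigr).
\]
If also $n\mid m$, then a proportion $1-o(1)$ of the solutions are $n$-cycles. Both statements are false if $\omega$ is any constant.
\end{corollary}

Finally, the law $\log x/(n\log n)$ does not persist for very large $x$. Let $\rho$ be the Dickman function and $I(\beta)=\int_0^\beta\rho(w)\,dw$. Note that $I(\beta)>1$ for $\beta>1$.

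\begin{theorem}\label{thm:dick}
For fixed $\beta>1$, we have $M(n,\exp(n^{1/\beta}))\asymp_\beta n^{-1+I(\beta)/\beta}$.
\end{theorem}

We do not determine $M(n,x)$ between the ranges of Theorems~\ref{thm:stair} and~\ref{thm:dick}.

\section{Basic estimates}

We use the following standard count. Choose $g\in S_n$ uniformly, and let $\mathcal Q$ be a property of cycle types. The expected number of $d$-cycles of $g$ whose removal leaves a permutation with property $\mathcal Q$ is $1/d$ times the proportion of $S_{n-d}$ with property $\mathcal Q$.

The length of the cycle through a given point is uniform on $\{1,\dots,n\}$. This gives the well-known identities
\begin{equation}\label{eq:rec}
nP(n,m)=\sum_{d\mid m}P(n-d,m),\qquad \sum_{k\ge0}P(k,m)z^k=\exp\Bigl(\sum_{d\mid m}\frac{z^d}d\Bigr).
\end{equation}
Hence, for all $n,m\ge1$,
\begin{equation}\label{eq:crude}
nP(n,m)\le\sum_{k<n}P(k,m)\le\exp\Bigl(\sum_{d\mid m,\ d\le n}\frac1d\Bigr)\ll\log^2(2m).
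\end{equation}
The last step uses Gronwall's bound $\sum_{d\mid m}1/d\le(e^\gamma+o(1))\log\log m$ and $e^\gamma<2$. For this and the other classical estimates on primes and divisors used below, see \cite{Te}.

The first lemma extends the three-point argument of \cite{BL,NP}.

\begin{lemma}\label{lem:short}
Let $B,n,m$ be positive integers. The proportion of $g\in S_n$ that are solutions with no cycle longer than $n/(2B)$ is $O_B(m/n^B)$.
\end{lemma}

\begin{proof}
Let $\mathcal D=\{d\mid m:d\le n/(2B)\}$, and let $p(j)$ be the proportion of $S_j$ with all cycle lengths in $\mathcal D$. As in \eqref{eq:rec}, $p(j)=j^{-1}\sum_{d\in\mathcal D}p(j-d)$. Apply this $B$ times, starting from $j=n$. All arguments remain at least $n/2$, so $p(n)\le(2\tau(m)/n)^B$, where $\tau$ counts divisors. Finally, $\tau(m)\ll_Bm^{1/B}$.
\end{proof}

Comparing the exponents of each prime gives the standard inequality
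\begin{equation}\label{eq:lcm}
\lcm(d_1,\dots,d_s)\ge\frac{d_1\cdots d_s}{\prod_{i<j}\gcd(d_i,d_j)}.
\end{equation}
We also need the following bound. Its proof is the Cauchy--Schwarz argument behind Gallagher's larger sieve \cite{Ga}.

\begin{lemma}\label{lem:sieve}
Let $X>1$, $H\ge1$ and $\log m\log H<\log^2X$. The number of divisors of $m$ in $[X,X+H]$ is at most
\[
\frac{\log m}{\log X}\Bigl(1-\frac{\log m\log H}{\log^2X}\Bigr)^{-1}.
\]
\end{lemma}

\begin{proof}
Let these divisors be $d_1,\dots,d_s$, where we may assume $s\ge1$. Let $s_q$ be the number of them divisible by $q$. With $\Lambda$ the von Mangoldt function, put
\[
S=\sum_{q\mid m}\Lambda(q)s_q=\sum_i\log d_i\ge s\log X.
\]
Since $\gcd(d_i,d_j)\le H$ for $i\ne j$,
\[
\sum_{q\mid m}\Lambda(q)s_q^2=\sum_{i,j}\log\gcd(d_i,d_j)\le S+s^2\log H.
\]
By Cauchy--Schwarz, $S^2\le(S+s^2\log H)\log m$. Dividing by $S^2$ gives
\[
1\le\frac{\log m}{s\log X}+\frac{\log m\log H}{\log^2X}.\qedhere
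\]
\end{proof}

\section{Proof of Theorem~\ref{thm:stair}}

As in Beker's work \cite{B1,B2}, we combine the recurrence \eqref{eq:rec} with a bound for divisors in short intervals.

\begin{proposition}\label{prop:loc}
Let $n$ be large, $1\le A\le L/(64\log L)$ and $m\le n^A$. Let $\mathcal T$ be the set of integers $k$ with $0\le k\le L^8$ and $n-k\mid m$. Then
\[
nP(n,m)=\sum_{k\in\mathcal T}P(k,m)+O(L^{-2}),\qquad|\mathcal T|\le A+\frac{10A^2\log L}L.
\]
\end{proposition}

\begin{proof}
Put $H=L^8$, so that $\log m\log H\le L^2/8$. By Lemma~\ref{lem:sieve}, every interval $[X,X+H]$ with $X\ge\sqrt n$ contains at most $4A\le L$ divisors of $m$. By \eqref{eq:crude}, $P(k,m)\ll L^4/k$ for $k\ge1$.

Write $d=n-k$ in the recurrence \eqref{eq:rec}. The terms with $d<\sqrt n$ contribute $O(L^4/\sqrt n)$. For $j\ge1$, the terms with $d\ge\sqrt n$ and $jH<k\le(j+1)H$ contribute $O(L^5/(jH))$. Summing over $j\le n$ gives $O(L^6/H)=O(L^{-2})$. This proves the first claim.

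Now apply Lemma~\ref{lem:sieve} with $X=n-H$, and put $\theta=8A(\log L)/L\le1/8$. For large $n$,
\[
|\mathcal T|\le\frac{A(1+O(H/n))}{1-\theta}\le A\Bigl(1+\frac{8\theta}7+O(H/n)\Bigr)\le A+\frac{10A^2\log L}L.\qedhere
\]
\end{proof}

Since $P(k,m)\le1$, the upper bound in Theorem~\ref{thm:stair} follows. For the lower bound take $s=\lfloor A\rfloor$ and $m=n(n-1)\cdots(n-s+1)$. Then $s!\mid m$, so $P(k,m)=1$ for $0\le k<s$. By \eqref{eq:rec}, $nP(n,m)\ge s$. \qed

\medskip
We record a consequence: for all $n,m\ge1$,
\begin{equation}\label{eq:base}
P(n,m)\ll\frac{\log^2(2+m/n)}n.
\end{equation}
This is trivial for bounded $n$. For large $n$ it follows from Theorem~\ref{thm:stair} if $m\le n^2$, and from \eqref{eq:crude} if $m>n^2$.

\section{The expansions}

\subsection{Proof of Theorem~\ref{thm:exp}}
We use induction on $K$. Put
\[
D=D_K=4K+8,\qquad c_1=\tfrac1{24},\qquad c_K=c_{K-1}D_K^{-2^{K-1}}\quad(K\ge2).
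\]
Then $c_K\le1/(2D)$. Fix $m$ and $t$, and call $(N,u,v)$ \emph{$K$-admissible} if it satisfies the hypotheses of the theorem. The fraction $u/v$ need not be in lowest terms.

Let $(N,u,v)$ be $K$-admissible, and put $r=m/N=v/u$ and $n=N+t$. Then $h=rv$ and $1\le r\le v\le h\le v^2$. By \eqref{eq:adm},
\begin{equation}\label{eq:t}
|t|\le\frac m{2Dh}\le\frac N2.
\end{equation}

\smallskip\noindent\emph{Step 1: removing one part.}
For a divisor $a$ of $m$ with $a\le Dr$, put
\[
j=ua-v,\qquad v'=va,\qquad N'=N-\frac ma=\frac{mj}{v'}.
\]
Distinct values of $a$ give distinct integers $j$. We have $j\le Dv$ and $v'\le Dh$. If $j\ne0$, then $|N'|\ge|j|m/(Dh)\ge2|t|$ by \eqref{eq:t}. We obtain the following.
\begin{enumerate}
\item[(i)] If $j<0$, then $N'+t<0$, that is, $m/a>n$.
\item[(ii)] If $j\ge1$, then $N'+t\ge jm/(2Dh)$.
\item[(iii)] If $j\ge1$ and $K\ge2$, then $h':=v'^2/j\le D^2h^2/j$, and $(N',j,v')$ is $(K-1)$-admissible.
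\end{enumerate}
For the last assertion, note that $c_{K-1}(h')^{-2^{K-2}}\ge c_{K-1}(Dh)^{-2^{K-1}}=c_Kh^{-2^{K-1}}$.

\smallskip\noindent\emph{Step 2: the main term.}
We claim that if $N$ is a sum of $k\le K$ divisors of $m$, then each of them exceeds $|t|$. For $k=1$ this follows from \eqref{eq:t}. For $k\ge2$, the largest part is $m/a$ with $a\le Kr$ and $j\ge1$. By (iii) and induction, the other parts exceed $|t|$. Hence so does the largest.

Call a solution in $S_n$ \emph{good} if some set of at most $K$ of its cycles has total length $N$, and \emph{bad} otherwise. If $t<0$ there are no good solutions. If $t\ge0$, the claim shows that this set of cycles is unique: it consists of all the cycles longer than $t$. The other $t$ points carry an arbitrary solution. In both cases the proportion of $S_n$ formed by good solutions is
\[
P(t,m)\sum_{k=1}^K\frac1{k!}\sum_{\substack{d_1,\dots,d_k\mid m\\ d_1+\dots+d_k=N}}\frac1{d_1\cdots d_k}
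=P(t,m)\sum_{k=1}^K\frac{E_k(u/v;m)}{m^k}.
\]
So the difference in the theorem equals the proportion $R_K(N)$ of $S_n$ formed by bad solutions. In particular, it is nonnegative.

\smallskip\noindent\emph{Step 3: the remainder.}
Apply Lemma~\ref{lem:short} with $B=K+2$. Solutions with no cycle longer than $n/(2K+4)$ contribute
\[
\ll_K\frac m{N^{K+2}}=\frac{r^{K+2}}{m^{K+1}}\le\frac{r^{2^{K+1}-1}}{m^{K+1}}\le\frac{h^{2^K}}{v\,m^{K+1}}.
\]
Any other bad solution has a cycle of length $m/a>n/(2K+4)\ge N/D$, so $a<Dr$. By (i) we have $j\ge0$, and $j\ne0$ because the solution is bad. Removing this cycle leaves a solution on $N'+t$ points in which no set of at most $K-1$ cycles has total length $N'$. Hence these solutions contribute at most
\begin{equation}\label{eq:sum}
\sum_{\substack{a\mid m,\ a\le Dr\\ j\ge1}}\frac am\,R_{K-1}(N'),\qquad\text{where }R_0(N'):=P(N'+t,m).
\end{equation}

If $K=1$, then by (ii) and \eqref{eq:base} the sum \eqref{eq:sum} is
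\[
\ll\frac rm\sum_{j\le Dv}\frac{h\log^2(2v)}{jm}\ll\frac{h^2\log^3(2v)}{v\,m^2}.
\]
If $K\ge2$, then by (iii) and induction each term of \eqref{eq:sum} is
\[
\ll_K\frac am\cdot\frac{(h')^{2^{K-1}}\log^3(2v')}{va\,m^K}\ll_K\frac1{j^2}\cdot\frac{h^{2^K}\log^3(2v)}{v\,m^{K+1}}.
\]
Summing over $j$ completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:rn}}
For the expansion, take $N=n$, $t=0$, $u=1$ and $v=r$ in Theorem~\ref{thm:exp}.

For the lower bound we use Sylvester's greedy expansion. Put $q_1=r$ and $q_{i+1}=q_i(q_i+1)$. Then $q_i\ge r^{2^{i-1}}$ and
\[
\frac1r=\sum_{i=1}^K\frac1{q_i+1}+\frac1{q_{K+1}}.
\]
All the denominators on the right divide $q_{K+1}$, and their product is at least $r^{2^{K+1}-1}$. So if $q_{K+1}\mid n$, then $E_{K+1}(1/r;rn)\ge r^{2^{K+1}-1}/(K+1)!$. By the left inequality of Theorem~\ref{thm:exp} for $K+1$, the remainder is at least $E_{K+1}(1/r;rn)/(rn)^{K+1}$. \qed

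\subsection{Proof of Theorem~\ref{thm:all}}
(a) Put $r=m/n$. Since $r\le b<2r$, we have $n/2<m/b\le n$. So the subtracted term is exactly the proportion of $S_n$ formed by solutions with a cycle of length $m/b$.

By Lemma~\ref{lem:short}, solutions with no cycle longer than $n/6$ contribute $O(r/n^2)$. Every remaining solution has a cycle of length $m/a$ with $b<a<6r$. Writing $j=a-b$, we have $n-m/a=n(a-r)/a\ge nj/(6r)$. By \eqref{eq:base}, these solutions contribute
\[
\ll\frac1n\sum_{j\le6r}\frac{r\log^2(2r)}{jn}\ll\frac{b\log^3(2b)}{n^2}.
\]

(b) Call a quantity \emph{tame} if it is at most $(2b)^{O_K(1)}$. A \emph{chain} is a sequence $(d_1,\dots,d_j)$ of divisors of $m$, with $0\le j\le K+1$, such that
\[
\frac{n_{i-1}}{2K+4}<d_i\le n_{i-1}\quad(1\le i\le j),\qquad\text{where }n_i=n-d_1-\dots-d_i.
\]
Put $v_j=\prod_{i\le j}(m/d_i)$. Call the chain \emph{terminal} if $j\ge1$ and $n_j\le c_Km\,v_j^{-2^K}$.

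Both $m/n_0$ and $v_0=1$ are tame. If $m/n_{i-1}$ and $v_{i-1}$ are tame, then so are $m/d_i$ and $v_i$. In that case $m/n_i$ is also tame, unless $(d_1,\dots,d_i)$ is terminal.

Suppose there is a terminal chain of length $j\le K$, and take a shortest one. Then $v=v_j$ is tame. Put $N=n-n_j$ and $t=n_j$. The number $u=vN/m$ is a positive integer, and \eqref{eq:adm} holds because $h\le v^2$. This is the second alternative.

Suppose there is no such chain. Then $m/d_i$ is tame for every entry of every chain, so the number of chains is tame. Also $m/n_j$ is tame for every chain of length $j\le K$. Given a solution, remove its cycles in order of decreasing length for as long as their lengths form a chain. There are two possible outcomes.
\begin{itemize}
\item We reach a chain of length $K+1$. For a given chain this has probability at most $1/(d_1\cdots d_{K+1})=v_{K+1}/m^{K+1}$.
\item We stop at length $j\le K$. What remains is a solution on $n_j\ge1$ points with no cycle longer than $n_j/(2K+4)$. By Lemma~\ref{lem:short}, for a given chain this has probability $\ll_Km/n_j^{K+2}=(m/n_j)^{K+2}/m^{K+1}$.
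\end{itemize}
Summing over chains shows that $m^{K+1}P(n,m)$ is tame. This gives the first alternative. \qed

\section{Proof of Theorem~\ref{thm:step}}

We use the following theorem of Arratia and Tavar\'e \cite{AT}. If $k\to\infty$ and $z=o(k)$, then the numbers of cycles of lengths $j\le z$ in a uniform element of $S_k$ are within total variation distance $o(1)$ of independent Poisson variables with means $1/j$. In particular, uniformly for sets $\mathcal B$ of positive integers up to $z$,
\begin{equation}\label{eq:AT}
\Pr(\text{no cycle length lies in }\mathcal B)=\exp\Bigl(-\sum_{j\in\mathcal B}\frac1j\Bigr)+o(1).
\end{equation}

\begin{lemma}\label{lem:gauss}
Consider a sequence of triples $(y,k,m)$ with $y\to\infty$ and $\log(k/y)/\sqrt{\log y}\to\mu\in(0,\infty]$.
\begin{enumerate}
\item[(a)] If $\log m=O(y)$, then $\limsup P(k,m)\le e^{-\mu^2/2}$.
\item[(b)] If $\mu<\infty$ and every positive integer up to $y$ divides $m$, then $\liminf P(k,m)\ge e^{-\mu^2/2}$.
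\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ell=\log y$. For $0\le w\ll\sqrt\ell$, Mertens' theorem gives
\[
\sum_{y<p\le ye^w}\frac1p=\frac w\ell+O\Bigl(\frac1\ell\Bigr).
\]
For $y\le z\le ye^{O(\sqrt\ell)}$, let $\mathcal B(z)$ be the set of integers up to $z$ with a prime factor exceeding $y$. That prime factor is unique, since $z<y^2$. Integrating the last estimate over $0\le w\le\log(z/y)$, we get
\begin{equation}\label{eq:B}
\sum_{j\in\mathcal B(z)}\frac1j=\sum_{y<p\le z}\frac{\log(z/p)+O(1)}p=\frac{\log^2(z/y)}{2\ell}+O(\ell^{-1/2}).
\end{equation}

(a) Fix $0<\nu<\mu$ and take $z=ye^{\nu\sqrt\ell}$, so that $z=o(k)$. Only $O(y/\ell)$ primes $p>y$ divide $m$, and each contributes $O(\sqrt\ell/y)$ to \eqref{eq:B}. Hence the elements of $\mathcal B(z)$ that do not divide $m$ have reciprocal sum $\nu^2/2+o(1)$. By \eqref{eq:AT}, $P(k,m)\le e^{-\nu^2/2}+o(1)$. Now let $\nu\to\mu$.

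(b) An integer $j\le k$ that does not divide $m$ either lies in $\mathcal B(k)$ or is divisible by a prime power $p^e>y$ with $e\ge2$. The integers of the second kind have reciprocal sum $O(y^{-1/2}\log k)=o(1)$. Take $z=k/\ell$. By \eqref{eq:B}, the set $\mathcal B(k)\setminus\mathcal B(z)$ also has reciprocal sum $o(1)$.

The expected number of $j$-cycles is $1/j$, so with probability $1-o(1)$ no cycle length lies in either of these two sets. By \eqref{eq:AT} and \eqref{eq:B}, the probability that no cycle length lies in $\mathcal B(z)$ is $e^{-\mu^2/2}+o(1)$. The claim follows.
\end{proof}

\subsection{The upper bound}
Take any sequence of pairs $(n,m)$ with $n\to\infty$ and $m\le x_n$, along which $nP(n,m)$ converges. Apply Proposition~\ref{prop:loc} with $A=s$. For large $n$ it gives $|\mathcal T|\le s$.

Taking all but one of the $\mu_i$ equal to zero shows that $F_s(\lambda)>s-1$. So we may assume that $|\mathcal T|=s$ throughout. Write $\mathcal T=\{k_0<\dots<k_{s-1}\}$. By \eqref{eq:lcm},
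\[
x_n\ge m\ge\frac{\prod_i(n-k_i)}{\prod_{i<j}(k_j-k_i)}\ge\frac{(1-o(1))n^s}{\prod_{j=1}^{s-1}k_j^{\,j}}.
\]
For $j\ge1$ define $\nu_j\ge0$ by $\max(k_j,L)=Le^{\nu_j\sqrt{\log L}}$. The last display gives $\sum_jj\nu_j\ge\lambda-o(1)$.

Pass to a subsequence on which each $\nu_j$ tends to some $\mu_j\in[0,\infty]$. Then $\sum_jj\mu_j\ge\lambda$. We have $\limsup P(k_j,m)\le e^{-\mu_j^2/2}$: this is trivial if $\mu_j=0$, and otherwise it is Lemma~\ref{lem:gauss}(a) with $y=L$. By Proposition~\ref{prop:loc},
\[
\lim nP(n,m)\le1+\sum_{j=1}^{s-1}e^{-\mu_j^2/2}\le F_s(\lambda).
\]
For the last inequality, decrease the $\mu_j$ until $\sum_jj\mu_j=\lambda$.

\subsection{The lower bound}
Fix $\varepsilon>0$ and take a maximiser in the definition of $F_s(\lambda)$. Sorting its entries into increasing order does not decrease $\sum_ii\mu_i$. After increasing them slightly, we may therefore assume that
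\begin{equation}\label{eq:mu}
0<\mu_1<\dots<\mu_{s-1},\qquad\sum_ii\mu_i>\lambda,\qquad1+\sum_ie^{-\mu_i^2/2}>F_s(\lambda)-\varepsilon.
\end{equation}
Let $y$ be a large integer and put $Y_i=\lceil ye^{\mu_i\sqrt{\log y}}\rceil$.

\smallskip\noindent\emph{Choosing the shifts.}
Put $k_0=0$. For $1\le i<s$, choose the integers $k_i\in(Y_i,2Y_i]$ uniformly and independently. For a pair $e=\{i,j\}$ with $i<j$, put $\delta_e=k_j-k_i$. For large $y$ we have $Y_j/2\le\delta_e\le2Y_j$.

Let $e\ne f$ be two pairs. One of them, say $f$, contains a nonzero index that is not in the other. Revealing the variable with that index last, we obtain
\[
\Pr(q\mid\delta_e\text{ and }q\mid\delta_f)\le(1/q+1/y)^2\qquad(q\ge1).
\]
Since $Y_{s-1}=y^{1+o(1)}$, it follows that
\[
\mathbb E\log\gcd(\delta_e,\delta_f)\le\sum_{q\le2Y_{s-1}}\Lambda(q)(1/q+1/y)^2\ll1.
\]
So we can fix the $k_i$ in such a way that all these greatest common divisors are $O_s(1)$. Let $\Delta$ be the least common multiple of all the $\delta_e$. By \eqref{eq:lcm},
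\begin{equation}\label{eq:Delta}
\Delta\asymp_s\prod_{j=1}^{s-1}Y_j^{\,j}\asymp_sy^{\binom s2}\exp\Bigl(\sqrt{\log y}\sum_jj\mu_j\Bigr).
\end{equation}

\smallskip\noindent\emph{Choosing $n$ and $m$.}
Let $Q=\lcm(1,2,\dots,y,\Delta)$. By the prime number theorem and \eqref{eq:Delta}, $\log Q\sim y$. Write $\operatorname{val}_p$ for the $p$-adic valuation. For each prime $p\mid Q$, choose a pair $i<j$ with $\operatorname{val}_p(k_j-k_i)=\operatorname{val}_p(\Delta)$, and impose the condition
\[
n\equiv k_i\pmod{p^{\operatorname{val}_p(Q)}}.
\]
By the Chinese remainder theorem, some $n\in(Q,2Q]$ satisfies all these conditions. Then $L\sim y$. Put
\[
m=\lcm(n-k_0,\dots,n-k_{s-1}).
\]
Both $n$ and $Q$ divide $m$. For each prime $p$, at least two of the numbers $n-k_i$ are divisible by $p^{\operatorname{val}_p(\Delta)}$. Hence $m\Delta$ divides $\prod_i(n-k_i)$. By \eqref{eq:mu} and \eqref{eq:Delta}, $m\le n^s/\Delta\le x_n$ for large $y$.

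Finally, \eqref{eq:rec} and Lemma~\ref{lem:gauss}(b) give
\[
nP(n,m)\ge\sum_{i=0}^{s-1}P(k_i,m)\ge1+\sum_{i=1}^{s-1}e^{-\mu_i^2/2}-o(1)\ge F_s(\lambda)-\varepsilon-o(1).
\]
Since $\varepsilon$ is arbitrary and $n\mid m$, both assertions of Theorem~\ref{thm:step} follow. \qed

\medskip
Corollary~\ref{cor:range} follows at once. Indeed, $F_2(\lambda)>1$ for every $\lambda$, while $F_2(\lambda)\to1$ as $\lambda\to\infty$. When $n\mid m$, the proportion of solutions that are $n$-cycles is $1/(nP(n,m))$.

\section{Proof of Theorem~\ref{thm:dick}}

An integer is \emph{$y$-smooth} if it has no prime factor exceeding $y$. We use two known results.
\begin{enumerate}
\item[(S1)] For $z\ge y\ge2$, the number of $y$-smooth positive integers up to $z$ is $z\rho(\log z/\log y)+O(z/\log y)$; see \cite[Chapter III.5]{Te}.
\item[(S2)] For fixed $\varepsilon>0$, every large integer $N$ has $\gg_\varepsilon N^2$ representations as a sum of three $N^\varepsilon$-smooth positive integers. This is a weak form of the asymptotic formula of de la Bret\`eche \cite{dB}; see also \cite[Theorem 2.4]{DS}.
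\end{enumerate}
Implied constants in this section may depend on $\beta$. By (S1) and partial summation,
\begin{equation}\label{eq:sm}
\sum_{\substack{d\le z\\ d\ y\text{-smooth}}}\frac1d=I\Bigl(\frac{\log z}{\log y}\Bigr)\log y+O(1)\qquad(2\le y\le z\le y^{2\beta}).
\end{equation}
From now on let $y=n^{1/\beta}$, with $n$ large.

\smallskip\noindent\emph{Upper bound.}
If $\log m\le y$, then $m$ has at most $y/\log y$ prime factors exceeding $y$. So the divisors $d\le n$ of $m$ that are not $y$-smooth have reciprocal sum at most $(1+\log n)/\log y=O(1)$. Now \eqref{eq:crude} and \eqref{eq:sm} give $nP(n,m)\ll y^{I(\beta)}$.

\smallskip\noindent\emph{Lower bound.}
Put $y'=cy$ and $m=\prod_{p\le y'}p^{\lfloor\log n/\log p\rfloor}$. If $c=c(\beta)>0$ is small enough, Chebyshev's bound gives $\log m\le\pi(y')\log n\le y$. Every $y'$-smooth integer up to $n$ divides $m$.

Let $\mathcal D$ be the set of $y'$-smooth integers up to $n/4$, and put $S=\sum_{d\in\mathcal D}1/d$. Since $I$ is Lipschitz, \eqref{eq:sm} gives $S=I(\beta)\log y+O(1)$. Let $T=\sum_{d\in\mathcal D}dZ_d$, where the $Z_d$ are independent Poisson variables with means $1/d$. The generating function in \eqref{eq:rec} shows that $P(k,m)\ge e^S\Pr(T=k)$. As $\mathbb ET\le n/4$, Markov's inequality gives
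\[
\sum_{k\le n/2}P(k,m)\ge\tfrac12e^S.
\]
Apply the recurrence \eqref{eq:rec} three times, and then use (S2) with $\varepsilon=1/(2\beta)$ and $N=n-k$. This yields
\[
P(n,m)\ge\frac1{n^3}\sum_{d_1,d_2,d_3\mid m}P(n-d_1-d_2-d_3,m)\gg\frac1n\sum_{k\le n/2}P(k,m)\gg\frac{y^{I(\beta)}}n,
\]
as required. \qed

\end{document}
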